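\documentclass[aps,prl,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title{Optimal Entropy Reconstruction from Site-Resolved Images of Fermionic Lattice Gases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Entropy is a central figure of merit of fermionic quantum simulators, yet its
usual on-site reconstruction is biased by tunneling. Here, we determine how
accurately microscope images reveal the true entropy of a free Fermi gas,
without assuming equilibrium or homogeneity. For a large lattice and $M$ images,
we obtain the optimal worst-case error per mode exactly. It scales as $1/M^2$,
is attained by counting atoms even with tunneling and unresolved bands, and
cannot be lowered by any quantum measurement on $M$ copies. For time-reversal
symmetric states of one band, we also show that
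$\exp(\epsilon^{-1/3+o(1)})$ images are necessary and sufficient to reach an
accuracy $\epsilon$ for all lattice sizes.
\end{abstract}

\maketitle

The Pauli principle limits every orbital to a single fermion. In a
non-interacting gas, number fluctuations and entropy therefore have a common
origin in the partially filled orbitals. Omran \emph{et al.} used this
connection to turn site-resolved images of a spin-polarized band insulator into
an entropy map, with a minimum of $0.3(1)\,k_{\rm B}$ per atom~\cite{Omran}.
On-site statistics have since been used to characterize much colder
samples~\cite{Chiu,Xu}, down to an upper bound of $0.016(3)\,k_{\rm B}$ per
particle~\cite{Chiu}. As Refs.~\cite{Omran,Chiu} point out, this analysis omits
correlations between sites. The omission can be large. A half-filled Fermi sea
at zero temperature is assigned the maximal entropy $k_{\rm B}\ln2$ per site.

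Tunneling can be accounted for by interfering copies of the
gas~\cite{Pichler,Islam} or by additional dynamics before
detection~\cite{Ardila,Gluza}. For fermionic Gaussian states, the optimal cost
of tomography is now known~\cite{Chen}, and joint measurements have been shown
to help in estimating the total entropy close to the maximally mixed
state~\cite{Rubin}. A simpler route relies on the counting statistics of free
fermions~\cite{Klich,KlichLevitov}. Song \emph{et al.} derived a convergent
series for the entropy in terms of number cumulants~\cite{Song}. It presupposes
exactly known cumulants, and its truncation at order $K$ can leave an error of
order $1/K$ per mode. To our knowledge, the best accuracy obtainable from a
finite set of ordinary images has not been determined.

Here, we find this accuracy in two regimes, with matching upper and lower
bounds. For a fixed number of images of a large lattice, atom counting reaches
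the limit set by quantum mechanics, including the prefactor. For many images,
site resolution gives a further gain. Correlations of order $K$ then fix the
entropy to order $1/K^3$ up to a logarithm, which no linear combination of the
first $K$ number cumulants can do. Our results are analytical and concern the
type of data recorded in Ref.~\cite{Omran}. All proofs are given in the
supplemental material.

We consider a square lattice of $V=L^2$ sites with $k$ single-particle levels
per site, giving $D=kV$ modes. An image records the atom number $\hat n_i$ on
each site without resolving the levels. The $M$ images come from independent
preparations of the same state. Unless stated otherwise, this is a
number-conserving Gaussian state, in which some unknown set of orbitals is
occupied independently. This extends the independent on-site levels of
Ref.~\cite{Omran} to delocalized orbitals. The state is specified by its
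one-body density matrix $C$, with $0\le C\le1$. Setting $k_{\rm B}=1$, its von
Neumann entropy per mode is
\begin{equation}
s=\frac{\Tr h(C)}{D},\quad h(x)=-x\ln x-(1-x)\ln(1-x).
\end{equation}
For $i\ne j$, the covariance of $\hat n_i$ and $\hat n_j$ is $-\|C_{ij}\|^2$,
where $C_{ij}$ is a $k\times k$ submatrix and the norm is the Hilbert--Schmidt
norm. Our only further assumption is a weak decay of this Pauli hole,
\begin{equation}
\frac1D\sum_{i\ne j}|i-j|^{\alpha}\,\|C_{ij}\|^2\le A,
\label{range}
\end{equation}
for some fixed $0<\alpha\le1$ and $A\ge1$, with distances counted in lattice
steps. This admits exponentially decaying correlations and, for $\alpha<1$, the
algebraic tails caused by a smooth Fermi surface. The Hamiltonian need not be
known, and the occupations may vary arbitrarily from site to site.

We judge a reconstruction $\hat s$ by its mean error
$\langle|\hat s-s|\rangle$, maximized over all such states. Let $R(M,V)$ be the
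smallest value achievable from $M$ images. Let $R_{\rm Q}(M,V)\le R(M,V)$ be the
smallest value when arbitrary joint measurements on $M$ copies are allowed. Our
first result is that, for every $M$ and $k$,
\begin{equation}
\lim_{V\to\infty}R(M,V)=\lim_{V\to\infty}R_{\rm Q}(M,V)=E_M,
\label{main}
\end{equation}
where
\begin{equation}
E_M=\min_{\deg p\le M}\ \max_{0\le x\le1}|h(x)-p(x)|
\end{equation}
is the error of the best polynomial approximation to $h$. It obeys
\begin{equation}
\frac{\ln2-o(1)}{6M^2}\le E_M\le\frac{1}{2M^2}.
\label{EM}
\end{equation}
In this limit, quenches, band-resolved detection and interference between copies
cannot improve the worst-case accuracy of plain imaging.

To attain Eq.~\eqref{main}, we divide the lattice into blocks $B$ by a grid of
spacing $\ell$, placed at a random offset common to all images. Each block has
at most $n=k\ell^2$ modes. We allow each atom to be detected independently with
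a known probability $\eta>0$. The detected number $N_B$ then satisfies
$\langle(1-z)^{N_B}\rangle=\det(1-z\eta C_B)$, where $C_B$ is the restriction of
$C$ to the block. From the counts $N_{B,t}$ in $K\le M$ images, we form
\begin{equation}
T_{B,m}=\frac{m}{\eta^m}[z^m]\sum_{r=1}^{m}\frac1r
\prod_{t=1}^{r}\left[1-(1-z)^{N_{B,t}}\right]
\label{T}
\end{equation}
for $1\le m\le K$, where $[z^m]$ extracts the coefficient of $z^m$. The factors
belong to independent images, so the mean of the sum agrees with the expansion
of $-\ln\det(1-z\eta C_B)$ through order $z^m$. Hence
$\langle T_{B,m}\rangle=\Tr C_B^m$. We let $T_{B,0}$ be the number of modes in
$B$. With $\sum_ma_mx^m$ the best approximation to $h$ of degree $K$, the
reconstruction is
\begin{equation}
\hat s=\frac1D\sum_B\sum_{m=0}^{K}a_mT_{B,m},
\label{est}
\end{equation}
averaged over $\lfloor M/K\rfloor$ disjoint groups of images. For two images and
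$\eta=1$, its symmetrized form is
\begin{equation}
\hat s=E_2+\frac{2\ln2}{D}\sum_B\left(N_{B,1}-N_{B,2}\right)^2.
\label{two}
\end{equation}
The second term measures Klich's lower bound on the block
entropies~\cite{Klich}. Two images of a large system thus fix the entropy per
mode to $E_2\approx0.038$, and no measurement on two copies can guarantee a
smaller error.

The reconstruction has an error bound at finite size, which also covers
non-Gaussian states. For any state whose one-body density matrix obeys
Eq.~\eqref{range}, we write the true entropy per mode as
$s=\Tr h(C)/D-\delta$. The deficit $\delta\ge0$ vanishes for Gaussian states. We
find
\begin{align}
\langle|\hat s-s|\rangle\le{}&E_K+\omega\big(\sqrt{A}\,\ell^{-\alpha/2}\big)+\delta
\nonumber\\
&+12K\Big(\frac{36n}{\eta}\Big)^{K}\sqrt{\delta+\frac1{MD}}\,,
\label{finite}
\end{align}
where $\omega(t)=t\ln(e/t)$ for $t\le1$ and $\omega(t)=1$ otherwise. Choosing
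$\delta=0$, $K=M$ and $\ell=\lceil D^{1/(8M)}\rceil$ proves the upper bound in
Eq.~\eqref{main}, at any nonzero detection efficiency. The limit $E_M$ is also
reached whenever $\delta\to0$, if $\ell$ grows slowly enough. This includes
postselection of a Gaussian state on a typical atom number, since an outcome of
probability $P$ gives $\delta\le\ln(1/P)/D$. Moreover, the assumed number of
levels enters the total entropy $D\hat s$ only through the constant $a_0D$, with
$|a_0|\le E_K$. The ambiguity between the scenarios $k=2$ and $k=4$ of
Ref.~\cite{Omran} therefore vanishes with increasing order.

The matching lower bound comes from lattices with random static occupations and
no tunneling. Averaged over these occupations, the state of $M$ copies depends
only on their first $M$ moments. Two ensembles can share these moments and
differ in entropy by $2E_M$. This pairing of polynomial approximation with
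moment matching is taken from classical
statistics~\cite{Paninski,Jiao,WuYang}, where Tian, Kong and Valiant applied it
to populations of independent coins~\cite{Tian}. Equation~\eqref{main} shows
that a coherent Fermi gas is no harder than this classical case, although the
microscope has no access to its orbitals.

Next, we turn to many images of a lattice of arbitrary size. For Gaussian
states, the choice $\ell=\lceil K^{6/\alpha}\rceil$ in Eq.~\eqref{finite}, with
$K$ a small multiple of $\ln M/\ln\ln M$, gives
$R=O[(\ln\ln M/\ln M)^2]$. This uses only block totals. To exploit the site
resolution, we restrict the class of states to one band ($k=1$) and real $C$,
which includes all equilibrium states with real hopping amplitudes. For this
class and ideal detection, our second result is
\begin{equation}
\frac{1}{4\,[\log_2(4MV)]^3}\le R(M,V)\le c\,\frac{(\ln\ln M)^4}{(\ln M)^3}.
\label{many}
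\end{equation}
The lower bound holds for $L\ge\log_2(4MV)$. The upper bound holds for large
$M$, uniformly in $V$, with $c$ depending only on $A$ and $\alpha$. Taking
$L=M$ in the lower bound shows that $\exp(\epsilon^{-1/3+o(1)})$ images are
necessary as well as sufficient to guarantee an error $\epsilon$ for all lattice
sizes.

The upper bound rests on a stability property that needs no decay assumption.
Let $K\ge4$ be even and $n\ge K$. Consider two real single-band Gaussian states
on the same set of at most $n$ sites. Suppose that, for every set of up to $K$
sites, their probabilities of finding that set fully occupied agree within
$n^{-20K}$. Then
\begin{equation}
|s-s'|\le\frac{18\ln n}{K^3}.
\label{stable}
\end{equation}
In contrast, a constant plus a linear combination of the first $K$ cumulants of
the total atom number equals $\Tr p(C)$ for a polynomial $p$ of degree at most
$K$. It therefore errs by at least $E_K\sim1/K^2$ per mode for some $C$
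proportional to the identity.

The gain arises because the images reveal the sign of the product of the
$C_{ij}$ around individual short loops. Urschel \emph{et al.} used these signs
to learn $C$ when its nonzero entries are bounded away from zero and its loops
are generated by short ones~\cite{Urschel}. We need neither condition. Long
loops can be cut by deleting a fraction $O(\ln n/K)$ of the sites, and this
factor multiplies the error of the polynomial approximation. Rings of $K+2$
sites with flux $0$ or $\pi$ show that Eq.~\eqref{stable} is optimal up to a
factor of order $\ln n$.

These results have clear limits. They do not cover strongly interacting gases.
They describe the worst case, and prior knowledge of a smooth density profile
permits faster convergence. Our finite-size constants are also too large to give
a useful error bar for the $425$ images of Ref.~\cite{Omran}, and we claim no
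revised value for that experiment. In practice, Eq.~\eqref{est} would be used at
low order, with its statistical error taken from the scatter between groups.
Finally, for complex $C$ or several bands, our bounds place the power of $\ln M$
between two and three without fixing it.

In conclusion, site-resolved images determine the von Neumann entropy of a free
lattice Fermi gas, including the effect of tunneling, with a worst-case accuracy
that no other measurement can surpass in large systems. When images are
plentiful, the obstacle is instead the flux through long loops, which is
exponentially hard to see in the density. This identifies the regime in which
coherent operations before detection~\cite{Ardila,Gluza} can provide a real
advantage.

\section{Supplemental material}
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}

\subsection{Polynomial approximation of the entropy}

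We set $u=2x-1=\cos\varphi$. Inserting the Fourier series of
$\ln\cos^2(\varphi/2)$ and $\ln\sin^2(\varphi/2)$ into $h$ gives
\begin{equation}
h=2\ln2-1-\sum_{m=2,4,\dots}\frac{2\cos m\varphi}{m(m^2-1)}.
\label{cheb}
\end{equation}
Each $\cos m\varphi$ is a polynomial of degree $m$ in $x$, and the modulus of
its coefficient is at most $\frac12[(m-1)^{-2}-(m+1)^{-2}]$. Summing over even
$m>M$ proves $E_M\le1/(2M^2)$.

For the lower bound in Eq.~\eqref{EM}, fix $0<a<1$. On $[0,a]$, the function
$-(1-x)\ln(1-x)$ is within $a^M$ of its Taylor polynomial of degree $M$. Some
polynomial $q$ of degree at most $M$ is therefore within $E_M+a^M$ of
$f(x)=-x\ln x$ on this interval. Since $f(x)-2f(x/2)=-x\ln2$, the polynomial
$q(x)-2q(x/2)+x\ln2$ is bounded there by $3(E_M+a^M)$. Its slope at zero is
$\ln2$. Markov's inequality~\cite{DL} bounds the slope by $2M^2/a$ times the
maximum, so $E_M\ge a\ln2/(6M^2)-a^M$. As $a<1$ is arbitrary, Eq.~\eqref{EM}
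follows.

For $M=2$, the best polynomial is symmetric about $x=1/2$ and hence linear in
$u^2$. The series $h=\ln2-\sum_{j\ge1}u^{2j}/[2j(2j-1)]$ is concave in $u^2$.
The best polynomial is thus the chord $4x(1-x)\ln2$, raised by half its largest
distance from $h$. This distance is $0.076$, at $x\approx0.096$. The
symmetrized form of $T_{B,1}-T_{B,2}$ is $(N_{B,1}-N_{B,2})^2/2$, which gives
Eq.~\eqref{two}.

We also need, for even $K\ge2$, a polynomial $p$ of degree at most $K$ with
\begin{equation}
\int_0^1|h'-p'|\,dx\le\frac5{K^2}.
\label{L1}
\end{equation}
We use the classical construction of best $L^1$ approximations~\cite{DL}. Let
$J=K+2$ and let $p'$ interpolate $h'=-2\operatorname{artanh}u$ at the $K+1$
points $\varphi=j\pi/J$, $0<j<J$. The interpolant is odd in $u$, so its degree
is at most $K-1$. The $(K+1)$th derivative of $\operatorname{artanh}u$ is
positive. By the interpolation remainder formula, $h'-p'$ has the sign of
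$-\sin J\varphi$. The integral in Eq.~\eqref{L1} therefore equals
\[
\Big|\int_0^\pi\partial_\varphi(h-p)\,\sgn(\sin J\varphi)\,d\varphi\Big|.
\]
Now $\sgn(\sin J\varphi)=(4/\pi)\sum_{j\,\rm odd}\sin(jJ\varphi)/j$ is
orthogonal to $\partial_\varphi p$. With Eq.~\eqref{cheb}, we obtain
$\sum_{j\,\rm odd}4/[j(j^2J^2-1)]\le5/K^2$.

\subsection{Division into blocks}

Let $C^\flat=\bigoplus_BC_B$. A grid with uniformly random offset separates
sites $i$ and $j$ with probability at most
$\min(1,|i-j|/\ell)\le(|i-j|/\ell)^\alpha$. By Eq.~\eqref{range}, the mean of
$\|C-C^\flat\|^2/D$ is at most $A\ell^{-\alpha}$. The Hoffman--Wielandt
inequality bounds the sum of squared differences of the ordered eigenvalues by
$\|C-C^\flat\|^2$. Furthermore, $|h(x)-h(y)|\le h(|x-y|)\le\omega(|x-y|)$, and
$\omega$ is concave and nondecreasing. Jensen's inequality gives
\begin{equation}
\frac1D\Big\langle\Big|\Tr h(C)-\sum_B\Tr h(C_B)\Big|\Big\rangle
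\le\omega\big(\sqrt A\,\ell^{-\alpha/2}\big).
\label{block}
\end{equation}

\subsection{Fluctuations of the counting reconstruction}

We fix the offset and first consider the Gaussian state $\rho_C$. The mean
$\bar s$ of Eq.~\eqref{est} lies within $E_K$ of $\sum_B\Tr h(C_B)/D$. To control
the fluctuations, we begin by bounding the contribution of one block.

The coefficients of the product in Eq.~\eqref{T} are dominated in modulus by
those of $(1+z)^{mn}$. For $m\ge1$, this gives
\[
|T_{B,m}|\le\frac{m^2}{\eta^m}\binom{mn}{m}
\le m^2\Big(\frac{en}{\eta}\Big)^m\le\Big(\frac{6n}{\eta}\Big)^m .
\]
The best polynomial is bounded by $2$ on $[0,1]$. By Bernstein's growth
inequality~\cite{DL}, it is bounded by $2(3+2\sqrt2)^K$ in the ellipse
$|z|+|z-1|\le3$, which contains the unit disk. Cauchy's estimate yields
$|a_m|\le2\cdot6^K$. Summing the geometric series, we find
\begin{equation}
\Big|\sum_{m=0}^Ka_mT_{B,m}\Big|\le G\equiv3\,(36n/\eta)^K.
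\end{equation}

Different blocks are correlated. We treat this with the martingale argument of
Pemantle and Peres~\cite{PP}. The mode occupations of a Gaussian state form a
determinantal process, meaning that a set $X$ of modes is fully occupied with
probability $\det C_X$. We use two properties of such processes with Hermitian
kernel between $0$ and $1$~\cite{Lyons}. First, conditioning on the occupations
of some modes leaves a process of the same type on the others. Second, they are
negatively associated. In particular, the configuration of the other modes,
given that one mode is empty, can be coupled so as to contain their
configuration given that it is occupied.

Let $f$ be a function of $d$ mode occupations that changes by at most $b$ when
one occupation is flipped. We reveal the occupations one at a time. Let $Q$ be
the conditional kernel at some step, and label the next mode by $1$. If its
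outcome is not already certain, the two coupled configurations differ on average
in
\[
\frac{\sum_{j\ne1}|Q_{1j}|^2}{Q_{11}(1-Q_{11})}\le1
\]
other modes, where we used $Q^2\le Q$. The two conditional means of $f$ thus
differ by at most $2b$. Applying Hoeffding's lemma at every step gives
\begin{equation}
\big\langle e^{t(f-\langle f\rangle)}\big\rangle\le e^{t^2\sigma^2/2},
\qquad\sigma^2=d\,b^2,
\label{mgf}
\end{equation}
for all real $t$.

We apply this to $f=\hat s$, with $g=\lfloor M/K\rfloor\ge M/(2K)$ groups. The
detected atoms form a determinantal process on $d=gKD$ modes, whose kernel is a
direct sum of copies of $\eta C$. Each mode affects one block in one group, so
$b=2G/(gD)$ and
\[
\sigma\le\frac{2\sqrt2\,GK}{\sqrt{MD}}.
\]

Now let $\rho$ be any state with one-body density matrix $C$. Since $\ln\rho_C$
is a one-body operator up to a constant, the relative entropy is
$S(\rho\|\rho_C)=S(\rho_C)-S(\rho)=D\delta$. Measurement and loss cannot
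increase it. The relative entropy of the two distributions of $M$ images is
therefore at most $MD\delta$. The Gibbs variational inequality and
Eq.~\eqref{mgf} give, for $t>0$,
\begin{align*}
t\,\langle|\hat s-\bar s|\rangle_\rho
&\le MD\delta+\ln\big\langle e^{t|\hat s-\bar s|}\big\rangle_{\rho_C}\\
&\le MD\delta+\ln2+t^2\sigma^2/2.
\end{align*}
Optimizing over $t$, we obtain
$\langle|\hat s-\bar s|\rangle_\rho\le4GK\sqrt{\delta+1/(MD)}$. Adding $E_K$,
$\delta$ and Eq.~\eqref{block} proves Eq.~\eqref{finite}.

If $\rho$ arises from a Gaussian state $\rho_0$ by selecting an atom number of
probability $P$, then
$\ln(1/P)=S(\rho\|\rho_0)=S(\rho\|\rho_C)+S(\rho_C\|\rho_0)\ge D\delta$, as
stated in the main text.

\subsection{Limit for arbitrary measurements}

By the Hahn--Banach and Riesz theorems, there is a signed measure on $[0,1]$ of
total variation one that annihilates all polynomials of degree at most $M$ and
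assigns $E_M$ to $h$. Its positive and negative parts each have mass $1/2$.
Doubling them gives probability measures $\nu_\pm$ with equal moments up to
order $M$. Their mean entropies $s_\pm=\int h\,d\nu_\pm$ differ by $2E_M$.

We choose $C$ diagonal, with entries drawn independently from $\nu_+$ or from
$\nu_-$. These states satisfy Eq.~\eqref{range}. The $M$ copies of a mode with
occupation $x$ have the density matrix $\operatorname{diag}(1-x,x)^{\otimes M}$,
whose entries are polynomials of degree at most $M$ in $x$. The averaged
$M$-copy states of the two ensembles are therefore identical, and so is the
distribution of $\hat s$ for any measurement.

For every outcome, $|\hat s-s_+|+|\hat s-s_-|\ge2E_M$. In each ensemble, the
true entropy per mode fluctuates about $s_\pm$ with a standard deviation of at
most $\ln2/(2\sqrt D)$. Averaging the error over both ensembles gives
\begin{equation}
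R_{\rm Q}(M,V)\ge E_M-\frac{\ln2}{2\sqrt D},
\end{equation}
which completes the proof of Eq.~\eqref{main}.

\subsection{Signs of short loops}

From here on, $k=1$ and all matrices are real and symmetric. Let $C$ and $C'$
satisfy the hypotheses of Eq.~\eqref{stable}, so that their principal minors of
order up to $K$ agree within $\zeta=n^{-20K}$. The minors of orders one and two
give $|C_{ij}^2-C_{ij}'^2|\le3\zeta$. Let $\tilde C$ have the moduli of $C$ and
the signs of $C'$, counting zero as positive. Its entries are within
$\sqrt{3\zeta}$ of those of $C'$. For each pair of distinct sites $e$, we write
$\tilde C_e=\chi_eC_e$ with $\chi_e=\pm1$.

A loop is an unoriented cycle through at least three distinct sites, which need
not be lattice neighbors. The weight $w_\gamma$ of a loop or path $\gamma$ is
the product of the $C_e$ along it. We call a loop \emph{flipped} if its weight
is nonzero and the product of its $\chi_e$ is $-1$. We show that all short
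flipped loops have small weight.

By Wick's theorem, the connected density correlator on a set $X$ of $m$ sites,
with $3\le m\le K$, is
\begin{equation}
\kappa_X(C)=2(-1)^{m-1}\sum_{\gamma}w_\gamma ,
\label{kappa}
\end{equation}
where the sum runs over the $(m-1)!/2$ loops with vertex set $X$. We use the
same expression to define $\kappa_X(\tilde C)$. All entries have modulus at most
one, so $|\kappa_X(\tilde C)-\kappa_X(C')|\le m!\sqrt{3\zeta}$. The correlator
is also a sum over partitions $\pi$ of $X$ of products of $|\pi|$ minors, with
coefficients $\pm(|\pi|-1)!$. This gives
$|\kappa_X(C)-\kappa_X(C')|\le\zeta\sum_\pi|\pi|!\le m^m\zeta$. Together,
\begin{equation}
4\Big|\sum_{\gamma\ {\rm flipped}}w_\gamma\Big|
=|\kappa_X(C)-\kappa_X(\tilde C)|\le3K^K\sqrt\zeta .
\label{dk}
\end{equation}

It remains to exclude cancellations in this sum. Set $\theta=1/(2K^3)$. Among
all flipped loops of length $|\gamma|\le K$, if there are any, choose one that
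maximizes $|w_\gamma|\theta^{|\gamma|}$. Let $X$ be its vertex set. A chord $e$
of $\gamma$ with $C_e\ne0$ divides $\gamma$ into two arcs, each with at least
two edges. The products of $\chi$ along these arcs are opposite, so exactly one
arc, $a(e)$, has product $\chi_e$. Replacing $a(e)$ by $e$ produces a shorter
flipped loop. Maximality then implies
\begin{equation}
|C_e|\le\theta\,|w_{a(e)}|.
\label{chord}
\end{equation}

Consider another flipped loop $\gamma'$ with vertex set $X$, containing $j\ge1$
chords of $\gamma$. Replacing each chord $e$ by $a(e)$ yields a closed walk on
$\gamma$ whose product of $\chi$ is $-1$. A closed walk on a cycle traverses all
its edges with the same parity. Here that parity must be odd, so every edge of
$\gamma$ is used at least once. The weight of the walk is thus at most
$|w_\gamma|$ in modulus, and Eq.~\eqref{chord} gives
$|w_{\gamma'}|\le\theta^j|w_\gamma|$.

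Such a loop is specified by its $j$ chords and the $j$ edges of $\gamma$ that it
omits, so there are at most $(K^3/2)^j$ of them. All other flipped loops on $X$
therefore contribute at most $|w_\gamma|\sum_{j\ge1}4^{-j}=|w_\gamma|/3$.
Equation~\eqref{dk} now gives $|w_\gamma|\le\frac98K^K\sqrt\zeta$. By maximality
and $n\ge K\ge4$, every flipped loop $\gamma_0$ of length at most $K$ obeys
\begin{equation}
|w_{\gamma_0}|\le\theta^{-K}|w_\gamma|\le\tfrac98(2K^4)^Kn^{-10K}<n^{-5K}.
\label{light}
\end{equation}

\subsection{Entropy from correlations of finite order}

We now prove Eq.~\eqref{stable}. In $C$ and $\tilde C$, we set to zero all
off-diagonal entries of modulus below $n^{-5}$. The resulting matrices are
within $\beta=2n^{-4}$ of $C$ and $C'$, respectively, in operator norm. Applying
the map $x\mapsto(x+\beta)/(1+2\beta)$ gives matrices $F$ and $F'$ with spectra
in $[0,1]$. Their ordered eigenvalues are within $2\beta$ of those of $C$ and
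$C'$. Each entropy per site has thus changed by at most
\begin{equation}
\omega(4n^{-4})\le4\ln n/K^3.
\label{round}
\end{equation}

The nonzero off-diagonal entries of $F$ and $F'$ define the same graph. By
Eq.~\eqref{light}, it contains no flipped loop of length at most $K$. The edges
that a closed walk of at most $K$ steps traverses an odd number of times
decompose into loops of length at most $K$. The walk therefore has the same
weight in both matrices, and
\begin{equation}
\Tr F^m=\Tr F'^m\qquad(0\le m\le K).
\label{moments}
\end{equation}

Next, we cut the long loops by the standard method of growing
balls~\cite{Awerbuch}. Choose a vertex and let $U_j$ be the ball of graph radius
$j$ around it. Since $|U_0|=1$ and $|U_{K/2}|\le n$, some $j<K/2$ satisfies
$|U_{j+1}|\le n^{2/K}|U_j|$. We keep $U_j$, delete the shell
$U_{j+1}\setminus U_j$, and repeat on the graph outside $U_{j+1}$. The deleted
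sites make up a fraction of at most $1-n^{-2/K}\le2\ln n/K$, and no edge joins
two different kept balls.

In each kept ball, we take a tree of shortest paths from the center. By changing
the signs of site orbitals in $F'$, we make $F'$ agree with $F$ on this tree.
Any other edge of the ball closes a loop of length at most $2j+1<K$ with the
tree. This loop is not flipped, so the matrices agree on that edge as well.
Hence the restrictions of $F$ and $F'$ to the kept sites have the same spectrum.

Let $\xi(x)$ be the fraction of eigenvalues of $F'$ below $x$ minus that of $F$.
By Cauchy interlacing, each full eigenvalue count exceeds the count for the
common restriction by a number between zero and the number of deleted sites.
Thus $|\xi(x)|\le2\ln n/K$. By Eq.~\eqref{moments}, subtracting the polynomial
of Eq.~\eqref{L1} from $h$ does not change the entropy difference of $F$ and
$F'$. Per site, this difference has modulus
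\begin{equation}
\Big|\int_0^1(h'-p')\,\xi\,dx\Big|\le\frac{10\ln n}{K^3}.
\end{equation}
Adding Eq.~\eqref{round} for both matrices proves Eq.~\eqref{stable}.

\subsection{Reconstruction from many images}

We choose $\ell=\lceil K^{8/\alpha}\rceil$ and $n=\ell^2$, with $K$ the largest
even integer for which $n^{41K}\le M$. For large $M$, it is of order
$\ln M/\ln\ln M$. In each block, we record the fraction of images in which each
set of at most $K$ sites is fully occupied. We then select a real matrix
$0\le C_B'\le1$ whose principal minors have the smallest maximal deviation from
these fractions, and output $\hat s=\sum_B\Tr h(C_B')/V$. We make no claim about
the computational cost of this fit.

A block contains at most $n^K$ such sets. By Hoeffding's inequality, all its
recorded fractions are within $\zeta/2$ of the true minors, except with
probability at most
\[
2n^Ke^{-M\zeta^2/2}\le2n^Ke^{-n^K/2}\le K^{-3}.
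\]
Outside this event, the minors of $C_B'$ and $C_B$ agree within $\zeta$, and
Eq.~\eqref{stable} applies. Within it, the error per site of the block is at
most $\ln2$. Summing the mean errors of the blocks and using Eq.~\eqref{block},
we obtain
\begin{equation}
\langle|\hat s-s|\rangle\le\frac{18\ln n+1}{K^3}+\omega\big(\sqrt A\,K^{-4}\big).
\end{equation}
This is $O(\ln K/K^3)$, independently of $V$, and proves the upper bound in
Eq.~\eqref{many}.

\subsection{Rings with hidden flux}

For the lower bound, we use the signed rings of Ref.~\cite{Urschel}, with the
coupling raised until the band extends over all of $[0,1]$. On a ring of even
length $m\ge4$, let $C^+$ have diagonal entries $1/2$ and entries $1/4$ on all
bonds. Let $C^-$ differ from it by the sign of one bond. The eigenvalues are
$(1+\cos\varphi_j)/2$, with $\varphi_j=2\pi j/m$ for $C^+$ and
$\varphi_j=(2j+1)\pi/m$ for $C^-$. Only harmonics divisible by $m$ survive when
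Eq.~\eqref{cheb} is averaged over these angles. The entropies per site therefore
differ by
\begin{equation}
\sum_{j\,\rm odd}\frac{4}{jm(j^2m^2-1)}\ge\frac4{m^3}.
\label{gap}
\end{equation}
All proper principal minors of the two matrices coincide. For $m=K+2$, this
establishes the optimality of Eq.~\eqref{stable} stated in the main text.

The two determinants differ by $4^{1-m}$. By inclusion and exclusion, so do the
probabilities of each of the $2^m$ possible images of a ring. Their total
variation distance is thus $2^{1-m}$.

Now let $m$ be the smallest even integer with $2^m\ge MV$. The condition
$L\ge\log_2(4MV)$ ensures $4\le m\le L$. We pack the lattice with rectangles of
$2\times m/2$ sites, place a ring along the perimeter of each, and leave all
other sites empty. The rings cover at least a quarter of the lattice, and
Eq.~\eqref{range} holds. We compare the state in which all rings are $C^+$ with
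the one in which all are $C^-$. By Eq.~\eqref{gap}, their entropies per site
differ by $\Delta\ge m^{-3}$. Their distributions of $M$ images have total
variation distance at most $M(V/m)2^{1-m}\le1/2$, and hence overlap at least
$1/2$. The mean errors of any reconstruction on the two states then add up to at
least $\Delta/2$. This gives $R\ge1/(4m^3)$, and $m\le\log_2(4MV)$ completes the
proof of Eq.~\eqref{many}.

\end{document}
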